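\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{\bf A short proof of the Constantin--Iyer formula on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}
\def\L{\mathcal{L}}
\def\P{\mathbf{P}}
\def\div{\textup{div}}
\def\d{\textup{d}}
\def\Ric{{\rm Ric}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Fang and Luo extended Constantin and Iyer's stochastic representation of the Navier--Stokes equations to compact Riemannian manifolds carrying a suitable family of vector fields. We derive their theorem from It\^o's product rule and the fact that the pull-back of an exact form is exact. We also show that the density in their formula is identically one under their hypotheses. Once it is removed, their last hypothesis can be dropped, and the formula holds on every compact Riemannian manifold.
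\end{abstract}

\section{Introduction}

On a compact Riemannian manifold $M$ without boundary, consider the Navier--Stokes equations
\begin{equation}\label{NSE}
\begin{cases}
\partial_t u+\nabla_u u+\nu\square u+\nabla p=0,\\
\div(u)=0,\quad u|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\nu>0$, $\nabla$ is the Levi--Civita connection and $\square=dd^*+d^*d$ is the de Rham--Hodge Laplacian. Both $\square$ and the Leray--Hodge projection $\P$ act on vector fields as well as on $1$-forms, through the musical isomorphisms $\flat$ and $\sharp$.

In flat space, Constantin and Iyer \cite{CI} recovered the velocity by transporting $u_0$ along a noisy Lagrangian flow, averaging and projecting; Zhang \cite{Zhang} treated the backward equations. On manifolds, Rapoport \cite{Rapoport} represented the vorticity by stochastic flows, and forward-backward equations were used in \cite{CCYZ}. The extension of the Constantin--Iyer formula itself is due to Fang and Luo \cite{FL}. Their noise is given by independent Brownian motions $W^i$ and a finite or countable family $\{A_i;\,i\in\I\}$ of smooth vector fields such that, for all vector fields $V$,
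\begin{itemize}
\item[(a)] $\sum_i\<A_i,V\>^2=|V|^2$;
\item[(b)] $\sum_i\nabla_{A_i}A_i=0$;
\item[(c)] $\sum_iA_i\wedge\nabla_VA_i=0$;
\item[(d)] $\sum_i\div(A_i)\,\L_{A_i}V=0$, where $\L$ is the Lie derivative.
\end{itemize}
Let $X_t$ be the flow of the Stratonovich equation
\begin{equation}\label{SDE}
\d X_t=\sqrt{2\nu}\sum_iA_i(X_t)\circ\d W^i_t+u_t(X_t)\,\d t,\quad X_0=x,
\end{equation}
and let $\rho_t$ be the density of the image of the Riemannian measure under $X_t$. Their result \cite[Theorem 3.9]{FL} is the following, where $\top$ denotes the adjoint of a linear map.

\begin{theorem}[Fang--Luo]\label{thm-FL}
Assume {\rm(a)--(d)}. Let $u_t\in C^{2,\alpha}$, with $u_0$ divergence free. Then $u$ solves \eqref{NSE} if and only if, for all $t$,
\begin{equation}\label{FL1}
u_t=\E\P\big[\rho_t\,(dX_t^{-1})^\top u_0(X_t^{-1})\big].
\end{equation}
In that case one also has
\begin{equation}\label{FL2}
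u_t=\E\big[\P\big(\rho_t\,(X_t^{-1})^*u_0^\flat\big)^\sharp\big].
\end{equation}
\end{theorem}

Two points are left implicit in \cite{FL}, and we fix them here. We read the regularity assumption as $u\in C([0,T];C^{2,\alpha})$ with $0<\alpha<1$, and solutions are classical; Remark \ref{rem-time} covers weaker readings. An infinite family needs some summability for \eqref{SDE} to generate a flow of $C^1$-diffeomorphisms. We take the usual condition: in charts, $x\mapsto(A_i(x))_{i\in\I}$ is of class $C^{1,\delta}$ with values in $\ell^2$, for some $\delta>0$.

The proof in \cite{FL} lets the flow act on divergence-free test fields. It writes $-\square=\sum_i\L_{A_i}^2$ on forms, transfers this identity to vector fields by means of (d), and applies Kunita's It\^o formula for vector fields to reach the weak form of \eqref{NSE}. The opposite implication appeals to uniqueness for a linear parabolic system. Fang \cite{Fang} later treated all compact manifolds by the same scheme, inserting into \eqref{FL2} the solution of a random operator-valued differential equation.

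We let the inverse flow act on the $1$-form $u^\flat$ instead, and none of these steps is needed. Section \ref{forms} obtains a Duhamel formula by multiplying two scalar It\^o expansions. Section \ref{main} reads off from it that, under (a)--(c) alone, \eqref{NSE} is equivalent to
\begin{equation}\label{formula}
u_t^\flat=\E\P\big[(X_t^{-1})^*u_0^\flat\big].
\end{equation}
This contains Theorem \ref{thm-FL}, because (d) forces $\rho_t=1$. Section \ref{gradient} applies \eqref{formula} to an arbitrary compact manifold, with no correction term. The Appendix is needed only when $\I$ is infinite.

Several ingredients have earlier sources. Regarding a velocity as a $1$-form modulo exact forms is classical \cite{AK}. In flat space, the martingale property of the velocity form along the backward flow, up to exact forms, appears in \cite{CI2,Eyink,Rez}; our passage from \eqref{NSE} to \eqref{formula} follows that idea. Lemma \ref{lem}(i) and the link between averaged pull-backs and $\square$ belong to the theory of Elworthy, Le Jan and Li \cite{ELL}; see also \cite{ER} for gradient systems. Thus Proposition \ref{prop} is known in substance, although we prove it directly. Fang \cite{Fang} observed that the sum in (d) is a tensor in $V$, and Lemma \ref{lem}(ii) comes from taking its trace.

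\section{The inverse flow and differential forms}\label{forms}

We begin with the pointwise meaning of the hypotheses.

\begin{lemma}\label{lem}
{\rm(i)} Under {\rm(a)} and {\rm(c)}, $\sum_iA_i\otimes\nabla_vA_i=0$ for every tangent vector $v$.

{\rm(ii)} Under {\rm(d)}, every $A_i$ is divergence free.
\end{lemma}

\begin{proof}
(i) By (a), $\sum_iA_i\otimes A_i$ is the inverse of the metric, hence parallel. So $\sum_iA_i\otimes\nabla_vA_i$ is antisymmetric. By (c) it is also symmetric.

(ii) Given $v\in T_xM$, choose $V$ with $V(x)=v$ and $\nabla V(x)=0$. Then $\L_{A_i}V(x)=-\nabla_vA_i$, so $\sum_i\div(A_i)\<\nabla_vA_i,v\>=0$. Summing over $v$ in an orthonormal basis gives $\sum_i\div(A_i)^2=0$.
\end{proof}

For $0\le s\le t\le T$, let $X_{s,t}$ be the flow of \eqref{SDE} started at time $s$, and put $Y_{s,t}=X_{s,t}^{-1}$. We use the following general properties of stochastic flows; see \cite[Chapter II]{Kunita} and \cite[Chapter 4]{Kunita2}, and the Appendix for infinite $\I$.
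\begin{itemize}
\item[(F1)] $Y_{s,t}(x)$ and its differential $dY_{s,t}(x)$ are continuous in $(s,t,x)$, and $\E|dY_{s,t}(x)|^2$ is bounded.
\item[(F2)] $Y_{0,t}=Y_{0,s}\circ Y_{s,t}$, and the two factors are independent.
\item[(F3)] As $s$ decreases from $t$, $Y_{s,t}(x)$ solves the backward Stratonovich equation with coefficients $-\sqrt{2\nu}A_i$ and $-u_s$, starting from $x$. This equation may be differentiated in $x$.
\item[(F4)] If $u$ and all the $A_i$ are divergence free, then $X_t$ preserves the Riemannian measure.
\end{itemize}
For a continuous $1$-form $\omega$, define
$$Q_{s,t}\,\omega=\E\big[Y_{s,t}^*\,\omega\big].$$
By (F1) and uniform integrability, this depends continuously on $(s,t,\omega)$ in the uniform norm. By (F2), and since pull-backs commute with $d$,
\begin{equation}\label{Q}
Q_{0,t}=Q_{s,t}Q_{0,s},\qquad Q_{s,t}\,df=d\,\E[f(Y_{s,t})]\quad\mbox{for }f\in C^1(M).
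\end{equation}
On functions and on $1$-forms, set
$$H_t=\L_{u_t}+\nu\square,\qquad D=\partial_t+H_t.$$

\begin{proposition}\label{prop}
Assume {\rm(a)--(c)}. For every time-dependent $1$-form $\omega$ which is $C^1$ in time and $C^2$ in space,
\begin{equation}\label{Duhamel}
\omega_t-Q_{s,t}\,\omega_s=\int_s^tQ_{r,t}(D\omega)_r\,\d r.
\end{equation}
\end{proposition}

\begin{proof}
By a partition of unity, we may suppose that $\omega_r=f_r\,dh$, with $h$ smooth and independent of time. Fix $t$ and write $Y_r=Y_{r,t}$. By (a) and (b), $\sum_iA_i^2=-\square$ on functions. Hence (F3) and It\^o's formula give
\begin{align*}
Y_s^*f_s&=f_t-\int_s^tY_r^*(Df)_r\,\d r-\sqrt{2\nu}\sum_i\int_s^tY_r^*(A_if_r)\,\hat\d W_r^i,\\
Y_s^*dh&=dh-\int_s^tY_r^*d(Dh)_r\,\d r-\sqrt{2\nu}\sum_i\int_s^tY_r^*d(A_ih)\,\hat\d W_r^i.
\end{align*}
Here $\hat\d$ is the backward It\^o differential, and the second line is the first one written for $h$ and differentiated in $x$. Evaluate at a fixed point and tangent vector, and multiply the two lines by the product rule. The stochastic integrands have $\ell^2$-norm at most $C|dY_r(x)|$, so their integrals have mean zero by (F1). We obtain \eqref{Duhamel} with $D\omega$ replaced by
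\begin{equation}\label{drift}
(Df)\,dh+f\,d(Dh)-2\nu\sum_i(A_if)\,d(A_ih).
\end{equation}
By (a) and Lemma \ref{lem}(i), the value of the last sum on a vector $v$ is
$$\sum_i\<A_i,\nabla f\>\big(\nabla^2h(v,A_i)+dh(\nabla_vA_i)\big)=\nabla^2h(v,\nabla f)=(\nabla_{\nabla f}\,dh)(v).$$
On the other hand, the Weitzenb\"ock formula $\square=-{\rm Tr}\,\nabla^2+\Ric$ gives
$$D(f\,dh)=(Df)\,dh+f\,D(dh)-2\nu\,\nabla_{\nabla f}\,dh.$$
Since $D$ commutes with $d$, this is \eqref{drift}.
\end{proof}

\section{Navier--Stokes equations modulo exact forms}\label{main}

For continuous $1$-forms, write $\omega\equiv\eta$ if $\omega-\eta=df$ with $f\in C^1(M)$. This is the same as $\P\omega=\P\eta$, because $\ker\P=dH^1(M)$ and a Sobolev function with continuous differential is $C^1$. By \eqref{Q}, the operators $Q_{s,t}$ respect $\equiv$. Recall also that $\P$ is bounded on $C^\alpha$, by Schauder's estimates.

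\begin{theorem}[Representation without density]\label{thm-main}
Assume {\rm(a)--(c)}. Let $u\in C([0,T];C^{2,\alpha})$, with $u_0$ divergence free. Then $u$ solves \eqref{NSE} if and only if \eqref{formula} holds for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Put $\theta=u^\flat$. Either condition implies $\P\theta_t=\theta_t$, so we assume this. Then \eqref{formula} says that $\theta_t\equiv Q_{0,t}\theta_0$. Since $\L_uu^\flat=(\nabla_uu)^\flat+\frac12d|u|^2$, \eqref{NSE} says that $\theta$ is $C^1$ in time and $D\theta\equiv0$.

If \eqref{NSE} holds, then by \eqref{Duhamel},
$$\theta_t-Q_{0,t}\theta_0=\int_0^tQ_{r,t}(D\theta)_r\,\d r\equiv0.$$

Conversely, suppose that \eqref{formula} holds. For $s<t$, use \eqref{Q}, and then \eqref{Duhamel} for the time-independent form $\theta_s$:
$$\theta_t\equiv Q_{s,t}Q_{0,s}\theta_0\equiv Q_{s,t}\theta_s=\theta_s-\int_s^tQ_{r,t}H_r\theta_s\,\d r.$$
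The integrand is continuous in $(s,r,t)$ and equals $H_t\theta_t$ when $s=r=t$. Applying $\P$ and dividing by $t-s$, we see that $\theta$ is differentiable in $L^2$, with $\partial_t\theta_t=-\P H_t\theta_t$. The right-hand side belongs to $C([0,T];C^\alpha)$. Hence $\theta$ is $C^1$ in time, and $(D\theta)_t=H_t\theta_t-\P H_t\theta_t\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-FL}]
Each of \eqref{NSE} and \eqref{FL1} implies $\div(u_t)=0$, and then $\rho_t=1$ by Lemma \ref{lem}(ii) and (F4). By the definition of the adjoint,
$$(dX_t^{-1})^\top u_0(X_t^{-1})=\big((X_t^{-1})^*u_0^\flat\big)^\sharp.$$
Thus \eqref{FL1} and \eqref{FL2} both coincide with \eqref{formula}, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{remark}\label{rem-time}{\rm
One may assume only that $t\mapsto u_t$ is measurable and bounded in $C^{2,\alpha}$, and understand \eqref{NSE} in time-integrated form against divergence-free test fields. Property (F1) holds for such drifts, so either side of the equivalence makes $u$ weakly continuous in $L^2$. By compactness, $u\in C([0,T];C^{2,\alpha'})$ for $\alpha'<\alpha$. A weak solution in this class satisfies $\theta_t=\theta_0-\int_0^t\P H_r\theta_r\,\d r$, and is therefore classical.}
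\end{remark}

\section{Gradient systems}\label{gradient}

Without (d), the hypotheses place no restriction on $M$. Take a Nash embedding $(h_1,\dots,h_m):M\to\R^m$ and let $A_i=\nabla h_i$. It is well known that this family satisfies (a)--(c); see \cite{ELL}. Indeed, (a) says that the embedding is isometric. The tensor
$$\sum_i\<\nabla_vA_i,w\>\<A_i,z\>$$
is symmetric in $(v,w)$ because the $A_i$ are gradients, and antisymmetric in $(w,z)$ by differentiation of (a). It therefore vanishes, which gives (c) and, by contraction, (b).

\begin{corollary}
On any compact Riemannian manifold without boundary, the equivalence of Theorem \ref{thm-main} holds for the flow driven by the gradient system of an isometric embedding.
\end{corollary}

In positive dimension such a system never satisfies (d): by Lemma \ref{lem}(ii), each $h_i$ would be harmonic, hence locally constant.

\section{Appendix: infinite families of vector fields}

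The backward equation and Liouville's theorem are usually stated for smoother noise than we allow when $\I=\{1,2,\dots\}$. We deduce (F1)--(F4) from the finite case.

Embed $M$ isometrically in $\R^m$, with second fundamental form ${\rm II}$. By (b) and the summability assumption, $c_N=\sum_{i\le N}\nabla_{A_i}A_i$ tends to zero uniformly. Equation \eqref{SDE} and the backward equation in (F3) thus have It\^o drifts $\pm u+\nu\,{\rm Tr}\,{\rm II}$. Extend all It\^o coefficients to $\R^m$ by a tubular retraction and a cut-off. An It\^o equation with coefficients bounded in $C^{1,\delta}$, the diffusion coefficient being $\ell^2$-valued, generates a flow of $C^1$-diffeomorphisms; its derivative is jointly continuous, solves the linearized equation and has bounded moments \cite[Section 4.6]{Kunita2}. This yields a forward flow $X$, and a backward flow $Y$ satisfying (F1)--(F3). It remains to prove that $Y=X^{-1}$ on $M$ and that (F4) holds.

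Let $X^N$ and $Z^N$ be the flows on $M$ driven by the first $N$ noise fields, with Stratonovich drifts $u-\nu c_N$ and $u$, and let $Y^N=(X^N)^{-1}$. The It\^o coefficients of $X^N$, $Y^N$, $Z^N$ converge uniformly to those of $X$, $Y$, $X$ respectively, which are Lipschitz. By Gronwall's lemma the solutions converge in mean square for each $(s,t,x)$. In particular $X$ and $Y$ map $M$ into itself, and (F4) follows by letting $N\to\infty$ in $\int_Mf(Z_t^N)\,\d x=\int_Mf\,\d x$, $f\in C(M)$.

The It\^o drift of $X^N$ is $u+\nu\sum_{i\le N}{\rm II}(A_i,A_i)$, so the coefficients of $X^N$ are Lipschitz uniformly in $N$. Hence $\E|X^N_{s,t}(x)-X^N_{s,t}(y)|^q\le C_q|x-y|^q$ for all $q\ge2$. By Kolmogorov's criterion, $X^N_{s,t}\to X_{s,t}$ uniformly on $M$, in probability. Passing to the limit in $X^N_{s,t}(Y^N_{s,t}(x))=x$ and using continuity, we get $X_{s,t}\circ Y_{s,t}={\rm id}_M$. Since $X_{s,t}$ is injective, $Y_{s,t}$ is its inverse.

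\end{document}
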